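\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Hcd}{\dot{\mathcal H}}
\newcommand{\Wc}{\mathcal W}
\newcommand{\cre}{\operatorname{Re}}
\newcommand{\cim}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title[Geometric control and unbounded damping]{Overdamping and optimal decay of waves with unbounded damping under geometric control}
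\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For bounded damping on a compact manifold, geometric control makes the energy of waves decay exponentially. We show that this fails for unbounded damping in every dimension $d\ge2$. The damping can lie in every $L^p$, $p<\infty$, be smooth away from one point and, on tori, have almost the same geodesic averages as a smooth stabilising damping. We then find what geometric control does guarantee. On surfaces we determine the optimal polynomial decay exponent for every degree of unboundedness. For $L^p$-damping on surfaces, $p\ge2$, we show that the optimal exponent lies between $4p-\frac72$ and $4p-2$; the known lower bound was $\frac p2$. Similar two-sided bounds hold in all dimensions under a multiplier condition. Exponential decay persists for Muckenhoupt damping.
\end{abstract}

\maketitle

\section{Introduction}
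\subsection{Introduction}
Let $M$ be a smooth compact connected Riemannian manifold of dimension $d$ without boundary, and let $\Delta\ge0$ be its Laplacian. We study the damped wave equation
\[
(\partial_t^2+\Delta+W\partial_t)u=0,
\]
where the damping $W\ge0$ is integrable but possibly unbounded. As in the work of Kleinhenz and Wang \cite{KW23}, its degree of unboundedness is a number $\gamma\in[0,\frac12]$: we write $W\in\Wc_\gamma$ if multiplication by $Q=\sqrt W$ is bounded from $H^{2\gamma}(M)$ to $L^2(M)$. The class $\Wc_0$ consists of the bounded dampings. By Sobolev embedding, $\Wc_{d/4p}$ contains the $L^p$-dampings when $p>1$ and $p\ge\frac d2$. For $W\in\Wc_{1/2}$ the operator
\[
\Ac=\begin{pmatrix}0&1\\-\Delta&-W\end{pmatrix},\qquad \Dc=\{(u,v)\in H^1\times H^1:\Delta u+Wv\in L^2\},
\]
generates a semigroup on $\Hc=H^1\times L^2$. We give $\Dc$ the graph norm and denote the energy by $\|(u,v)\|_{\Hcd}^2=\|\nabla u\|_{L^2}^2+\|v\|_{L^2}^2$. We call $W$ \emph{exponentially stabilising} if $\|e^{t\Ac}\|_{\Hc\to\Hcd}\le Ce^{-t/C}$, and define its \emph{decay exponent} by
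\[
\beta(W)=\sup\{\beta\ge0:\ \|e^{t\Ac}\|_{\Dc\to\Hcd}=O(t^{-\beta})\text{ as }t\to\infty\}.
\]

\begin{definition}[Geometric conditions]
Suppose that $W\ge c>0$ on an open set $\Omega$. We say that $W$ satisfies the \emph{geometric control condition} if $\Omega$ meets all geodesic segments of some fixed length. It satisfies the \emph{multiplier condition} if there is a smooth vector field $X$ on $M$ with $\langle\nabla_\xi X,\xi\rangle>0$ for all unit vectors $\xi$ over $M\setminus\Omega$.
\end{definition}

The second condition implies the first. It holds if $M\setminus\Omega$ lies in a small ball, or in the interior of a fundamental domain of a flat torus.

A bounded damping with geometric control is exponentially stabilising, by the theorems of Rauch--Taylor and Bardos--Lebeau--Rauch \cite{RT74,BLR92}; see \cite{BG20} for finer results on rough bounded damping. For unbounded damping with geometric control, the general bounds of \cite[\S\S2.2, 2.4]{KW23} are
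\begin{equation}\label{old}
\beta(W)\ge\frac1{4\gamma}\quad(W\in\Wc_\gamma),\qquad\qquad \beta(W)\ge\frac pd\quad(W\in L^p).
\end{equation}
They leave open whether anything is really lost. On the circle, power singularities still give exponential decay \cite{KW22}. Related work treats strong stability for damping by measures \cite{CST25} and power singularities on the disk \cite{Sny26}. We know of no earlier $L^p$-damping on a closed manifold that has geometric control and is not exponentially stabilising.

\subsection{Main results}
We show that the loss is real, and we measure it. Call $W_0$ a \emph{background} if it is a bounded damping that has a positive lower bound on some nonempty open set and vanishes on some ball $U$. On every $M$ there are smooth backgrounds satisfying the multiplier condition. Our first result says that every background is spoiled by adding more damping.

\begin{theorem}[Overdamping]\label{t1}
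Let $d\ge2$ and let $W_0$ be a background. Each of the following holds for some $W=W_0+V$, where $V\ge0$ is supported in $U$ and smooth away from one point.
\begin{enumerate}
\item Given a nondecreasing $\Phi:[0,\infty)\to[0,\infty)$, we have $\int_M\Phi(V)<\infty$ and $W\in L^p$ for all $p<\infty$, but $W$ is not exponentially stabilising.
\item Given $\gamma\in(0,\frac12]$, we have $W\in\Wc_\gamma$ and $\beta(W)\le\max\{\frac1{2\gamma},\frac2{d-1}\}$.
\item Given $p\in(1,\infty)$ with $p\ge\frac d2$, we have $W\in L^p$ and $\beta(W)\le\frac{4p-2}{d-1}$.
\end{enumerate}
\end{theorem}

By part (1), no integrability condition can replace boundedness in the Rauch--Taylor theorem. Our second result gives the optimal exponent on surfaces throughout the scale $\Wc_\gamma$.

\begin{theorem}[Optimal decay on surfaces]\label{t2}
Let $d=2$ and $\gamma\in(0,\frac12]$. Every $W\in\Wc_\gamma$ with geometric control satisfies
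\[
\beta(W)\ge\begin{cases}1/(2\gamma),&0<\gamma\le\frac14,\\ 2,&\frac14\le\gamma\le\frac38,\\ 1/(4\gamma-1),&\frac38\le\gamma\le\frac12.\end{cases}
\]
Equality is attained by some such $W$ on every surface if $\gamma\le\frac38$, and on the round sphere if $\gamma>\frac38$.
\end{theorem}

For every $\gamma$ this is at least twice the exponent in \eqref{old}. Our third result shows that the examples of Theorem \ref{t1} are close to extremal in $L^p$ and in higher dimensions as well.

\begin{theorem}[Almost optimal decay]\label{t3}
Let $d\ge2$. The bound $\|e^{t\Ac}\|_{\Dc\to\Hcd}\le C\langle t\rangle^{-\beta}$ holds in each of these cases.
\begin{enumerate}
\item $W\in\Wc_\gamma$ with $0<\gamma\le\frac14$ satisfies the multiplier condition, and $\beta=\frac1{2\gamma}-1$.
\item $W\in L^p$ with $d\le p<\infty$ satisfies the geometric control condition if $d=2$, or the multiplier condition if $d\ge3$, and
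\[
\beta=\frac{4p-2}{d-1}-\frac{d+1}{2(d-1)}\Big(1-\frac1p\Big).
\]
\end{enumerate}
\end{theorem}

By Theorem \ref{t1}, these exponents are within $1$ and $\frac32$ of the best possible. On every surface, the worst exponent of an $L^p$-damping with geometric control is therefore $4p+O(1)$, asymptotically eight times the bound in \eqref{old}.

The dampings built for Theorem \ref{t1} have very large integrals along some geodesics. One might hope that a bound on these integrals restores exponential decay. Our last result shows that it does not.

\begin{theorem}[Damping invisible to rays]\label{t4}
Let $M$ be a flat torus, $d\ge2$, and let $\epsilon>0$. In Theorem \ref{t1}(1) one can also arrange that the integral of $V$ over every geodesic segment of length one is at most $\epsilon$.
\end{theorem}

So no condition on geodesic averages that is stable under uniformly small perturbations can characterise exponential decay for unbounded damping.

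The mechanism behind Theorem \ref{t1} is known in X-ray physics as the Borrmann effect \cite{Bor41}: a standing wave is hardly absorbed by matter placed at its nodes. We put damping of height $\delta^{-2}$ on a fraction $\delta$ of a thin tube, around the nodal surfaces of a real Gaussian beam. The layers act as weak mirrors. Together they confine the beam, which loses energy only at rate $O(\delta)$. The proof of Theorem \ref{t3} shows that such a configuration is forced. A damping that turns a wave back without absorbing it must sit where the wave is much smaller than its gradient, and that set is small.

\begin{remark}
We do not determine the additive constants in Theorem \ref{t3}. For $d\ge3$ and $p\ge\frac{d+1}2$, under geometric control alone, we only place the optimal $L^p$ exponent between $\frac{2p}{d-1}$ and $\frac{4p-2}{d-1}$; see Proposition \ref{lp}.
\end{remark}

Section \ref{s2} contains consequences of the theorems and of the estimates behind them. The theorems are proved in Section \ref{s3}.

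\section{Applications}\label{s2}
We discuss monotonicity in \S\ref{s2-1} and $L^p$-damping in general geometry in \S\ref{s2-2}. In \S\ref{s2-3} we find a class of unbounded dampings for which the Rauch--Taylor theorem remains true.

\subsection{Failure of monotonicity}\label{s2-1}
Enlarging a damping within $L^\infty$ preserves exponential decay. Enlarging it within $\Wc_\gamma$ leaves at least polynomial decay \cite[\S2.2]{KW23}. Exponential decay can indeed be lost, even among the normally $L^p$ dampings of \cite{KW22}. These are bounded away from a closed two-sided hypersurface $N$, and are dominated near $N$ by an $L^p$ function of the signed distance to $N$.

\begin{corollary}
Let $d\ge2$. There are dampings $W_1\le W_2$ such that $W_1$ is smooth and exponentially stabilising, while $W_2$ lies in $\Wc_\gamma$ for all $\gamma>0$ and is not. If $N$ contains a geodesic segment, then $W_2$ can be chosen normally $L^p$ for all $p<\infty$.
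\end{corollary}
\begin{proof}
Apply Theorem \ref{t1}(1) to a smooth background $W_1$ with geometric control. For the last claim, centre $U$ on the segment and place all the beams of \S\ref{s3-2} along it. The $n$th summand of $V$ is then bounded by $\delta_n^{-2}$ and supported within distance $2r_n$ of $N$. Once $\delta_n$ is fixed, $r_n$ can be taken as small as we like.
\end{proof}

\subsection{Decay from spectral clusters}\label{s2-2}
Put $\Pi_k=\mathbf 1_{[k,k+1)}(\sqrt\Delta)$ for $k=0,1,\dots$. For $d\ge2$ and $2\le q\le\infty$, Sogge's estimates \cite{Sog88} state that
\begin{equation}\label{sogge}
\|\Pi_k\|_{L^2\to L^q}\le C\langle k\rangle^{\max\{\frac{d-1}2(\frac12-\frac1q),\ d(\frac12-\frac1q)-\frac12\}}.
\end{equation}
Proposition \ref{cluster} below converts such bounds into decay. This at least doubles the $L^p$ exponent in \eqref{old} on every manifold.

\begin{proposition}[$L^p$-damping]\label{lp}
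Let $W\in L^p$ satisfy the geometric control condition. If $d\ge2$, $1<p<\infty$ and $p\ge\frac d2$, then
\[
\|e^{t\Ac}\|_{\Dc\to\Hcd}\le C\langle t\rangle^{-1/\kappa},\qquad\kappa=\max\Big\{\frac{d-1}{2p},\ \frac dp-1\Big\}.
\]
If $d=1$ and $p\ge1$, then $W$ is exponentially stabilising.
\end{proposition}
\begin{proof}
H\"older's inequality gives $\|Q\Pi_k\|^2\le\|W\|_{L^p}\|\Pi_k\|^2_{L^2\to L^{2p'}}$, where $p'=p/(p-1)$. This is $O(\langle k\rangle^\kappa)$ by \eqref{sogge}, and $O(1)$ on the circle. Apply Proposition \ref{cluster} and Lemma \ref{decay}.
\end{proof}

\subsection{Muckenhoupt damping}\label{s2-3}
A weight $w>0$ belongs to the Muckenhoupt class $A_2$ if the product of the averages of $w$ and $w^{-1}$ over a ball is bounded uniformly over all balls. The Hardy--Littlewood maximal operator $\mathcal M$ is then bounded on $L^2(w)$ \cite{Muc72}. This condition excludes the thin layers of Theorem \ref{t1}.

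\begin{proposition}[Exponential decay]
Let $W\in\Wc_{1/2}$ satisfy the geometric control condition, and suppose that $1+W\in A_2$. Then $W$ is exponentially stabilising.
\end{proposition}
\begin{proof}
In the notation of Lemma \ref{comm}, the kernel bound \eqref{kernel} gives $|(h\nabla)^jv|\le C\mathcal Mu$. Whenever $K\ge1$, that lemma and \eqref{ext} yield $K\le C+C\int(1+W)|u|^2\le C$. Apply Lemma \ref{decay}.
\end{proof}

\begin{example}
Let $N$ be a closed submanifold and $0<a<\min\{\operatorname{codim}N,2\}$. Suppose that $W$ is comparable to $\dist(\cdot,N)^{-a}$ near $N$ and bounded elsewhere. Then $1+W\in A_2$, and $W\in\Wc_{1/2}$ by Lemma \ref{trace}. Geometric control thus gives exponential decay, in place of the polynomial rate \eqref{old}.
\end{example}

\section{Proofs of main theorems}\label{s3}
After the preliminaries of \S\ref{s3-1}, each subsection proves one theorem.

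\subsection{Preliminaries}\label{s3-1}
Throughout, $\lambda$ is large, $h=\lambda^{-1}$, and $\|\cdot\|$ denotes the norm of $L^2$ or of operators on $L^2$. The spectrum of a function refers to $\sqrt\Delta$. We use the semiclassical calculus of \cite{Zwo12}. In particular, for $\psi\in C_c^\infty(\mathbb R)$ the kernel of $(h\nabla)^j\psi(h^2\Delta)$ is
\begin{equation}\label{kernel}
O\big(h^{-d}\langle\dist(x,y)/h\rangle^{-N}\big)\quad\text{for every }N.
\end{equation}
This gives Bernstein's inequalities for functions with spectrum in $[0,C\lambda]$. Put
\[
P_\lambda=\Delta-i\lambda W-\lambda^2:H^1\to H^{-1},\qquad K=K(\lambda)=\lambda\|P_\lambda^{-1}\|.
\]
The next lemma is taken from \cite[\S3.3]{KW23}. It rests on the Borichev--Tomilov theorem \cite{BT10} and the Gearhart--Pr\"uss--Huang theorem. Negative $\lambda$ are covered by complex conjugation.

\begin{lemma}[Resolvent growth and decay]\label{decay}
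Let $W\in\Wc_{1/2}$ have a positive lower bound on a nonempty open set. Then $P_\lambda$ is invertible for real $\lambda\neq0$. For $\kappa>0$, we have $\|e^{t\Ac}\|_{\Dc\to\Hcd}\le C\langle t\rangle^{-1/\kappa}$ if and only if $K(\lambda)=O(\lambda^\kappa)$ as $\lambda\to\infty$. Moreover, $W$ is exponentially stabilising if and only if $K(\lambda)=O(1)$.
\end{lemma}

Upper bounds for $K$ will use an extremal function. The operator $P_\lambda^{-1}$ is compact on $L^2$, so it attains its norm. Hence there are $u\in H^1$ and $f\in L^2$ with
\begin{equation}\label{ext}
\|u\|=1,\qquad(\Delta-\lambda^2)u=\lambda(f+iWu),\qquad\|f\|=K^{-1},\qquad\|Qu\|^2\le K^{-1}.
\end{equation}
The last inequality is the imaginary part of the equation paired with $u$. In proving upper bounds we may and do assume $K\ge1$. Lower bounds will use the following objects.

\begin{definition}[Traps]
An \emph{$\eta$-trap at frequency $\lambda$} is a pair $(u,V)$, with $u$ smooth, $\|u\|=1$ and $0\le V\in L^\infty$, such that for some $f,g\in L^2$
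\[
(\Delta-\lambda^2)u=\lambda(f+\sqrt V g),\qquad\|f\|+\|g\|^2+\int V|u|^2\le\eta.
\]
\end{definition}

No relation between $g$ and $u$ is required, so we never have to solve the damped equation.

\begin{lemma}[Traps slow the decay]\label{trap}
Let $(u,V)$ be an $\eta$-trap at frequency $\lambda$, and let $W\ge V$ be as in Lemma \ref{decay}. Then $K(\lambda)\ge1/(6\eta')$, where $\eta'=\eta+\int(W-V)|u|^2$.
\end{lemma}
\begin{proof}
If $P_{-\lambda}w=F\in L^2$, then $\lambda\|Qw\|^2=|\cim\langle F,w\rangle|\le K\lambda^{-1}\|F\|^2$. Taking adjoints gives $\|P_\lambda^{-1}Q\|\le K^{1/2}\lambda^{-1}$. Write $\sqrt Vg=Q\tilde g$ with $|\tilde g|\le|g|$. Then $P_\lambda u=\lambda f+\lambda Q(\tilde g-iQu)$, so
\[
1\le K\|f\|+K^{1/2}(\|g\|+\|Qu\|)\le K\eta'+2(K\eta')^{1/2}.
\]
This is impossible if $K\eta'<\frac16$.
\end{proof}

We also need a standard trace inequality.

\begin{lemma}[Multipliers]\label{trace}
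Let $0<s<2\gamma\le1$ and $2s\le d$. If $V\ge0$ and $\int_{B(x,\rho)}V\le A\rho^{d-2s}$ for all $x$ and $0<\rho\le1$, then $\int V|w|^2\le C_{s,\gamma}A\|w\|^2_{H^{2\gamma}}$. Conversely, every $W\in\Wc_\gamma$ satisfies $\int_{B(x,\rho)}W\le C\rho^{d-4\gamma}$.
\end{lemma}
\begin{proof}
Let $w_j$ be the Littlewood--Paley piece of $w$ at frequency $2^j$. By \eqref{kernel} and Cauchy--Schwarz, $\int V|w_j|^2\le CA2^{2js}\|w_j\|^2$. Sum the square roots over $j$. For the converse, test on bump functions.
\end{proof}

\subsection{Theorem \ref{t1}: overdamping}\label{s3-2}
\begin{proposition}[Nodal traps]\label{nodal}
Let $d\ge2$, let $\Gamma$ be a geodesic meeting an open set $U$, and let $0<\epsilon<\frac14$. Put $r=\lambda^{-1/2+\epsilon}$. There are $C,\lambda_0$ such that for all $\lambda\ge\lambda_0$ and $\lambda^{-1}\le\delta\le\frac12$ there is a $C\delta$-trap $(u,V)$ at frequency $\lambda$ with the following properties. Both $u$ and $V$ lie in $C_c^\infty(U)$ and are supported within distance $2r$ of $\Gamma$, and
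\begin{equation}\label{size}
V\le\delta^{-2},\quad|\supp V|\le C\delta r^{d-1},\quad\int_{B(x,\rho)}V\le C\delta^{-1}\rho\min\{\rho,r\}^{d-1}\ \text{ for }\rho\ge\lambda^{-1}.
\end{equation}
\end{proposition}
\begin{proof}
1. Take Fermi coordinates $(t,y)$ along $\Gamma$ on a small cylinder $\{|t|\le3\ell,\ |y|\le r_0\}\subset U$. The Gaussian beam construction \cite{Ral82}, carried to high enough order, gives a function $G=\lambda^{(d-1)/4}ae^{i\lambda\varphi}$ on the cylinder with
\[
|(\Delta-\lambda^2)G|\le C,\qquad\varphi(t,0)=t,\qquad c|y|^2\le\cim\varphi\le C|y|^2.
\]
Here $\varphi$ is smooth, and $a$ is a polynomial in $\lambda^{-1}$ with smooth coefficients whose constant term does not vanish on $\Gamma$. After shrinking $r_0$ we can write $G=Ae^{i\Theta}$, with $A>0$ and $\Theta=\lambda\cre\varphi+\arg a$. Then $A$ is comparable to $\lambda^{(d-1)/4}e^{-\lambda\cim\varphi}$, and
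\[
|\nabla A|\le C\lambda A,\qquad\partial_t\Theta\ge c\lambda,\qquad|\nabla\Theta|+|\Delta\Theta|\le C\lambda.
\]
Let $\zeta\in C_c^\infty(\{|y|<1\})$ equal $1$ near $0$, and put $\phi=\zeta(y/r)A\sin\Theta$. The beam is $O(\lambda^{-\infty})$ where the cutoff varies, so $|(\Delta-\lambda^2)\phi|\le C$. Also $|\nabla\phi|\le C\lambda A$.

2. We cut off $\phi$ in $t$ by a staircase whose steps lie on its nodal surfaces. Choose a smooth function $S$ on $\mathbb R$ such that $|S(\theta)-\theta|\le\pi$, $S'$ is supported in $\pi\mathbb Z+[-\delta,\delta]$, $|S'|\le C\delta^{-1}$ and $|S''|\le C\delta^{-2}$. Let $\chi\in C_c^\infty((-\ell,\ell))$ equal $1$ near $0$, and set
\[
m(\theta)=\chi(S(\theta)/\lambda),\qquad u=m(\Theta)\phi.
\]
Then $|m'|\le C(\lambda\delta)^{-1}$ and $|m''|\le C\lambda^{-1}\delta^{-2}$. For $|y|\le r$ we have $S(\Theta)/\lambda=t+O(r)$. Hence $u$ is supported in $\{|t|\le\ell,\ |y|\le r\}$, and $c\le\|u\|\le C$. For $j=1,2$ let
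\[
E_j=\{|t|\le j\ell,\ |y|\le jr,\ \dist(\Theta,\pi\mathbb Z)\le j\delta\}.
\]
On $E_2$ we have $|\phi|\le C\delta A$. Now $(\Delta-\lambda^2)u=\lambda(f+F)$, where
\[
\lambda f=m(\Theta)(\Delta-\lambda^2)\phi,\qquad\lambda F=-2m'\nabla\Theta\cdot\nabla\phi+(m'\Delta\Theta-m''|\nabla\Theta|^2)\phi.
\]
Thus $\|f\|\le C\lambda^{-1}\le C\delta$ and $|F|\le C\delta^{-1}A\mathbf 1_{E_1}$.

3. Choose a smooth $V$ with $\delta^{-2}\mathbf 1_{E_1}\le V\le\delta^{-2}\mathbf 1_{E_2}$. For fixed $y$, an interval in $t$ of length $\rho\ge\lambda^{-1}$ meets $E_2$ in measure at most $C\delta\rho$, since $\partial_t\Theta$ is comparable to $\lambda$. This gives \eqref{size}. With the Gaussian bound on $A$ it also gives $\int_{E_2}A^2\le C\delta$. Since $F=\sqrt Vg$ with $g=\delta F$, we obtain
\[
\|g\|^2+\int V|u|^2\le C\int_{E_2}A^2\le C\delta.
\]
It remains to normalise $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
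Choose disjoint balls $U_n\subset U$ converging to a point of $U$. In $U_n$ take a $C_n\delta_n$-trap $(u_n,V_n)$ at frequency $\lambda_n\ge n$ from Proposition \ref{nodal}, and put $V=\sum V_n$. The constant $C_n\ge2$ does not depend on $\delta_n$ or $\lambda_n$. Since $W=V_n$ on $U_n$, Lemma \ref{trap} gives
\[
K(\lambda_n)\ge(6C_n\delta_n)^{-1}
\]
provided $W\in\Wc_{1/2}$. We choose the parameters in three ways, and each time conclude by Lemma \ref{decay}.

1. We may assume $\Phi(s)\ge e^s$. Take $\delta_n=1/(nC_n)$, and then $\lambda_n$ so large that $\Phi(\delta_n^{-2})|\supp V_n|\le2^{-n}$. Then $\int\Phi(V)<\infty$ and $K(\lambda_n)\to\infty$.

2. Let $\kappa_*=\min\{2\gamma,\frac{d-1}2\}$, and take $0<\kappa_n<s_n<\kappa_*$ with $\kappa_n\to\kappa_*$. We drop the index $n$. Choose $\epsilon$ with $\kappa<s(1-2\epsilon)$, and let $\delta=\lambda^{-\kappa}$. Use the first bound of \eqref{size} for $\rho\le\lambda^{-1}$ and the third for $\rho\ge\lambda^{-1}$. Since $2s\le d-1$,
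\[
\int_{B(x,\rho)}V_n\le C_n\big(\lambda^{2\kappa-2s}+\lambda^\kappa r^{2s}\big)\rho^{d-2s}.
\]
The bracket tends to $0$ as $\lambda\to\infty$. By Lemma \ref{trace}, we can take $\lambda_n$ so large that $\int V_n|w|^2\le2^{-n}\|w\|^2_{H^{2\gamma}}$ and $6C_n\le\lambda_n^{1/n}$. Then $W\in\Wc_\gamma$ and $K(\lambda_n)\ge\lambda_n^{\kappa_n-1/n}$, so $\beta(W)\le1/\kappa_*$.

3. Take $0<\kappa_n<\frac{d-1}{4p-2}$ converging to $\frac{d-1}{4p-2}$, and $\delta_n=\lambda_n^{-\kappa_n}$. By \eqref{size}, $\int V_n^p\le C_n\delta_n^{1-2p}r_n^{d-1}$. If $\epsilon_n$ is small, this tends to $0$ as $\lambda_n\to\infty$. Conclude as in Step 2.
\end{proof}

\subsection{Theorem \ref{t2}: optimal decay on surfaces}\label{s3-3}
The loss in \eqref{old} comes from the size of $Q$ on all frequencies up to $\lambda$. Only its size on unit spectral clusters matters. The argument is a variant of the wavepacket method of \cite{CPSST23}, in which the wavepacket is observed through the bounded operator $\mathbf 1_\Omega$ instead of $Q$.

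\begin{proposition}[Clusters to resolvent]\label{cluster}
Let $W\in\Wc_{1/2}$ satisfy the geometric control condition. If $\|Q\Pi_k\|^2\le C\langle k\rangle^\kappa$ for some $\kappa\in[0,2]$, then $K(\lambda)=O(\lambda^\kappa)$.
\end{proposition}
\begin{proof}
Geometric control gives the classical propagation estimate (see \cite[\S2.3]{KW23})
\[
\|w\|\le C\lambda^{-1}\|(\Delta-\lambda^2)w\|+C\|\mathbf 1_\Omega w\|.
\]
Take $u$ as in \eqref{ext} and $w=\mathbf 1_{[\lambda-c,\lambda+c]}(\sqrt\Delta)u$. For small $c>0$ the first term on the right is absorbed. Therefore
\[
1\le C\|\mathbf 1_\Omega u\|^2+C\|u-w\|^2\le CK^{-1}+C\|u-w\|^2.
\]
By duality and \eqref{ext}, $\|\Pi_k(f+iWu)\|^2\le C\langle k\rangle^\kappa K^{-1}$. Hence
\[
\|u-w\|^2\le C\sum_k\frac{\lambda^2\langle k\rangle^\kappa K^{-1}}{(\lambda+k)^2\langle\lambda-k\rangle^2}\le C\lambda^\kappa K^{-1}.\qedhere
\]
\end{proof}

We use the restriction theorem of Gao, Miao and Xi \cite[Theorem 1.4]{GMX24}, whose range $\alpha\le1$ is due to Eswarathasan and Pramanik \cite{EP22}. Let $\mu$ be a measure on a compact surface with $\mu(B(x,\rho))\le C\rho^\alpha$, where $0<\alpha\le2$. Then for every $\epsilon>0$,
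\begin{equation}\label{gmx}
\|\Pi_k\|^2_{L^2\to L^2(\mu)}\le C_\epsilon\langle k\rangle^{\kappa+\epsilon},\qquad\kappa=\begin{cases}1-\frac\alpha2,&1\le\alpha\le2,\\ \frac12,&\frac12\le\alpha\le1,\\ 1-\alpha,&\alpha\le\frac12.\end{cases}
\end{equation}
The theorem is stated there for eigenfunctions. It is proved for the operator $\chi(\sqrt\Delta-\lambda)$, with $\chi$ Schwartz and $\chi(0)=1$ \cite[\S2.1]{GMX24}, which gives \eqref{gmx}. For $\alpha=0$, \eqref{gmx} is the case $q=\infty$ of \eqref{sogge}.

When $\gamma>\frac38$ we need a second trap, made of two tiny mirrors at antipodal points of $\mathbb S^2\subset\mathbb R^3$. Let $\Lambda=\{x\in\mathbb S^2:x_1\ge|x_2|/2\}$. This lune meets the circle $\{x_1=0\}$ only at the poles $\pm e_3$.

\begin{proposition}[Focusing traps]\label{sphere}
Fix $0<r<\frac12$. For large integers $n$ and $n^{-1}\le\delta\le1$ there is a $C\delta$-trap $(u,V)$ on $\mathbb S^2$ at frequency $\lambda=\sqrt{n(n+1)}$ with the following properties. The function $V$ is supported within distance $2r$ of $\pm e_3$, and $\int_{B(x,\rho)}V\le C\delta^{-1}\min\{\rho,n^{-1}\}$. The function $u$ vanishes for $x_1\le0$ and is $O(n^{-\infty})$ on compact sets disjoint from $\Lambda$.
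\end{proposition}
\begin{proof}
1. Let $Z_\vartheta=x_3+i(x_1\cos\vartheta+x_2\sin\vartheta)$. Fix a nonzero real $b\in C^\infty(\mathbb R/2\pi\mathbb Z)$, supported in $\{|\sin\vartheta|<|\cos\vartheta|\}$, with $b(\pi-\vartheta)=-b(\vartheta)$. Then
\[
w=\int_0^{2\pi}b(\vartheta)Z_\vartheta^n\,d\vartheta
\]
is a spherical harmonic of degree $n$ that is odd in $x_1$. We have $\langle Z_\vartheta^n,Z_{\vartheta'}^n\rangle=\|Z_0^n\|^2\cos^{2n}\frac{\vartheta-\vartheta'}2$, for instance by Wick's formula for Gaussian integrals, and $\|Z_0^n\|^2$ is comparable to $n^{-1/2}$. Hence $\|w\|^2$ is comparable to $n^{-1}$.

If $|x_1|\le|x_2|/2$ and $\vartheta\in\supp b$, then $|\partial_\vartheta Z_\vartheta|\ge c|x_2|$, and all $\vartheta$-derivatives of $Z_\vartheta$ are $O(|x_2|)$. Integrate by parts using $Z^n=\partial_\vartheta(Z^{n+1})/((n+1)\partial_\vartheta Z)$ and $|Z|\le1$. Together with the trivial bound for $|x_2|\le2/n$, this gives
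\[
|w|+n^{-1}|\nabla w|\le C_N\langle nx_2\rangle^{-N}\quad\text{when }|x_1|\le\max\{|x_2|/2,\,n^{-1}\}.
\]

2. Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $u=n^{1/2}\chi(nx_1/\delta)w$, so that $c\le\|u\|\le C$. The function $F=\lambda^{-1}(\Delta-\lambda^2)u$ is supported in the layer $E=\{0\le x_1\le\delta/n\}$. Since $w=0$ on $\{x_1=0\}$, on $E$ we have
\[
|u|\le C_Nn^{1/2}\delta\langle nx_2\rangle^{-N},\qquad|F|\le C_Nn^{3/2}\delta^{-1}\langle nx_2\rangle^{-N}.
\]
Let $V=n\delta^{-2}\langle nx_2\rangle^{-2}\mathbf 1_{E\cap\{|x_2|\le r\}}$, and write $F=f+\sqrt Vg$ with $f=F\mathbf 1_{\{|x_2|>r\}}=O(n^{-\infty})$. As $\int_E\langle nx_2\rangle^{-2}\le C\delta n^{-2}$, we get $\|g\|^2+\int V|u|^2\le C\delta$. Normalise $u$. The remaining claims follow from the formula for $V$ and from Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
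1. By Lemma \ref{trace}, \eqref{gmx} applies to $\mu=W\,dx$ with $\alpha=2-4\gamma$. Proposition \ref{cluster} and Lemma \ref{decay} give the lower bound for $\beta(W)$. For $\gamma\le\frac38$, Theorem \ref{t1}(2) provides a case of equality.

2. Let $\gamma>\frac38$ and $M=\mathbb S^2$. Let $D$ be a small disc about $e_2$. The set $\Omega=\{x_1<0\}\cup D$ meets every great circle. For $k\ge1$, take the trap of Proposition \ref{sphere} with parameters $r_k=c2^{-k}$, $n_k$, $\delta_k$, and rotate it about the $x_1$-axis by the angle $2^{-k}/100$. Call the result $(u_k,V_k)$, and put $W=\mathbf 1_\Omega+\sum V_k$. If $c$ is small, the $k$th rotated lune has positive distance from $D\cup\bigcup_{j\ne k}\supp V_j$, uniformly in the $n_j$ and $\delta_j$.

Choose $0<\kappa_k<2s_k-1<4\gamma-1$ with $\kappa_k\to4\gamma-1$, and let $\delta_k=n_k^{-\kappa_k}$. Then
\[
\int_{B(x,\rho)}V_k\le C_kn_k^{\kappa_k+1-2s_k}\rho^{2-2s_k}.
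\]
For $n_k$ large, Lemma \ref{trace} gives $\int V_k|w|^2\le2^{-k}\|w\|^2_{H^{2\gamma}}$. Thus $W\in\Wc_\gamma$ and $\int W\le C$, so $\int(W-V_k)|u_k|^2\le C_kn_k^{-1}$ with $C_k$ independent of the $n_j$. By Lemma \ref{trap}, we can arrange that $K(\lambda_k)\ge\lambda_k^{\kappa_k-1/k}$. Hence $\beta(W)\le1/(4\gamma-1)$.
\end{proof}

\subsection{Theorem \ref{t3}: almost optimal decay}\label{s3-4}
Fix $\psi\in C_c^\infty((-9,9);[0,1])$ equal to $1$ on $[0,4]$. In this subsection $u$ and $f$ are as in \eqref{ext}, and
\[
v=\psi(h^2\Delta)u.
\]
The first lemma is the usual positive commutator argument, run with a differential operator.

\begin{lemma}[Commutator estimate]\label{comm}
Let $W\in\Wc_{1/2}$ satisfy the geometric control condition. There is an integer $m$ such that for large $\lambda$
\[
K\le C+C\sum_{j=0}^m\int W|(h\nabla)^jv|^2.
\]
Under the multiplier condition one can take $m=1$.
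\end{lemma}
\begin{proof}
1. Let $\mathsf H$ be the Hamilton field of $|\xi|^2$. We claim that there are real functions $\chi\in C_c^\infty(\Omega)$ and $b\in C^\infty(T^*M)$, with $b$ polynomial in $\xi$, such that $\mathsf Hb+\chi^2\ge1$ on $S^*M$. By geometric control and compactness, there are $\chi$ and $T$ with $\frac1T\int_0^T\chi^2\circ e^{t\mathsf H}\,dt\ge2$ on $S^*M$. Then $b_0=\frac1T\int_0^T(T-t)\,\chi^2\circ e^{t\mathsf H}\,dt$ satisfies $\mathsf Hb_0+\chi^2\ge2$ there. Approximate $b_0$ in $C^1(S^*M)$ by a polynomial $b$ in $\xi$, and let $m$ be its degree. Under the multiplier condition we can instead take $b$ to be a large multiple of $\xi(X)$.

2. Let $B_0$ be a semiclassical differential operator of order $m$ with principal symbol $b$, and put $B=B_0\psi(h^2\Delta)$. Then $B\in\Psi_h^{-\infty}$ and $B^*-B\in h\Psi_h^{-\infty}$. Since $Q$ maps $H^1$ to $L^2$, we have $\|QB^*u\|\le\|QBu\|+C$. For $C_1$ large,
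\[
\psi(|\xi|^2)\mathsf Hb+\chi^2+C_1\Big(\frac{|\xi|^2-1}{|\xi|^2+1}\Big)^2\ge\frac12\quad\text{on }T^*M.
\]
G\aa rding's inequality gives
\[
\tfrac14\le h|\langle[\Delta-\lambda^2,B]u,u\rangle|+\|\chi u\|^2+C_1\|(\Delta+\lambda^2)^{-1}(\Delta-\lambda^2)u\|^2.
\]
By \eqref{ext}, the last two terms are $O(K^{-1})$, because $\lambda(\Delta+\lambda^2)^{-1}:H^{-1}\to L^2$ is uniformly bounded. The first is at most $CK^{-1}+K^{-1/2}(\|QBu\|+\|QB^*u\|)$. Hence $K\le C+C\|QB_0v\|^2$.
\end{proof}

The next lemma is the source of the gain over Proposition \ref{cluster}. Its proof differentiates the Pr\"ufer angle of Sturm--Liouville theory along the gradient.

\begin{lemma}[Nodal layers are small]\label{sublevel}
Let $2\le q<\infty$ and $0<\delta\le1$, and let $w$ be real with spectrum in $[0,3\lambda]$. Then $\Psi=(|h\nabla w|-\delta^{-1}|w|)_+$ satisfies
\[
\|\Psi\|_{L^q}\le C\delta^{1/q}\|w\|_{L^q},\qquad\|\Psi\|_{H^1}\le C\lambda\delta^{-1/2}\|w\|.
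\]
\end{lemma}
\begin{proof}
Where $\nabla w\ne0$, put $z=w/(\delta h|\nabla w|)$ and $Y=\arctan(z)|\nabla w|^{q-1}\nabla w$. Put $Y=0$ elsewhere. Since
\[
\nabla\arctan z=\frac1{1+z^2}\Big(\frac{\nabla w}{\delta h|\nabla w|}-z\frac{\nabla|\nabla w|}{|\nabla w|}\Big),
\]
the field $Y$ is Lipschitz, and where $\nabla w\neq0$
\[
\operatorname{div}Y=\frac{|\nabla w|^q}{\delta h(1+z^2)}+O(|\nabla w|^{q-1}|\nabla^2w|).
\]
Elsewhere $\operatorname{div}Y=0$ almost everywhere. Integrate over $M$, and note that $|z|<1$ on $\{\Psi>0\}$. By the inequalities of H\"older and Bernstein,
\[
\int_{\{\Psi>0\}}|h\nabla w|^q\le C\delta\int|h\nabla w|^{q-1}|h^2\nabla^2w|\le C\delta\|w\|_{L^q}^q.
\]
This gives the first claim. For the second, use the case $q=2$ and the bound $|h\nabla\Psi|\le|h^2\nabla^2w|+\delta^{-1}|h\nabla w|\mathbf 1_{\{\Psi>0\}}$.
\end{proof}

For $d\le p<\infty$ we set
\begin{equation}\label{J}
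q=2p',\qquad\sigma=\frac{d-1}{4p},\qquad\nu=\frac{d+1}{4p}<\frac12,\qquad J^{1-\nu}=\lambda^\sigma K^{-1/2}.
\end{equation}
The number $J$ will bound the spectral width of $v$. Write $v=\sum v_L$ over dyadic $1\le L\le4\lambda$. Here $v_1$ is the part of $v$ with $|\sqrt\Delta-\lambda|\le1$, and for $L\ge2$, $v_L$ is the part with $L/2<|\sqrt\Delta-\lambda|\le L$.

\begin{lemma}[A priori bounds]\label{apriori}
Let $W\in L^p$, $d\le p<\infty$, satisfy the geometric control condition. Then
\[
\|v\|_{L^q}\le CK^{1/2}J,\qquad\sum_LL^{1/2}\|v_L\|\le CJ^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $\Pi^L$ be the spectral projector defining $v_L$, and let $q_c=\frac{2(d+1)}{d-1}$. By \eqref{sogge} and Cauchy--Schwarz, $\|\Pi^L\|_{L^2\to L^{q_c}}\le CL^{1/2}\lambda^{1/q_c}$. Interpolation with $L^2$ and H\"older's inequality give
\[
\|\Pi^L\|_{L^2\to L^q}+\|Q\Pi^L\|\le CL^\nu\lambda^\sigma.
\]
For $L\ge2$, the equation in \eqref{ext} now yields
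\[
\|v_L\|\le CL^{-1}\big(K^{-1}+L^\nu\lambda^\sigma K^{-1/2}\big)\le C(J/L)^{1-\nu}.
\]
By \eqref{sogge} and Proposition \ref{cluster}, $K\le C\lambda^{2\sigma}$, so $J\ge c$. Hence $\|v_L\|\le C\min\{1,(J/L)^{1-\nu}\}$ for all $L$. As $0<\nu<\frac12$, summation gives the second claim, and also $\|v\|_{L^q}\le C\lambda^\sigma J^\nu=CK^{1/2}J$.
\end{proof}

On surfaces we remove the higher derivatives in Lemma \ref{comm} by a null form estimate in the spirit of \cite{KM93}. The proof follows H\"ormander's treatment of Carleson--Sj\"olin integrals \cite{Hor73}.

\begin{lemma}[Null form]\label{null}
Let $d=2$ and let $A,A'$ be semiclassical differential operators. Let $w,w'$ have spectra within distance $L,L'$ of $\lambda$, where $1\le L,L'\le4\lambda$. Then
\[
\|h^2\,d(Aw)\wedge d(A'w')\|\le C(LL')^{1/2}\|w\|\,\|w'\|.
\]
\end{lemma}
\begin{proof}
1. Assume $\|w\|=\|w'\|=1$. By a microlocal partition of unity, it suffices to replace $Aw,A'w'$ by pieces $g,g'$ with small supports and microsupports. These satisfy
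\[
\|g\|\le C,\qquad\|(h^2\Delta-1)g\|\le ChL,\qquad\|h\,dg\|_{L^\infty}\le C(L/h)^{1/2},
\]
where the last bound uses \eqref{sogge} with $q=\infty$. The same holds for $g'$ with $L'$. Since $hL(L'/h)^{1/2}\le2(LL')^{1/2}$, any part of $h\,dg$ with $L^2$ norm $O(hL)$ is harmless, and likewise for $g'$. By ellipticity, this disposes of the pieces microlocalised away from $S^*M$.

So let $g,g'$ be microlocalised near points $(x_0,\xi_0),(x_0,\xi_0')$ of $S^*M$. Take isothermal coordinates $x=(t,y)$ centred at $x_0$, with metric $c(x)|dx|^2$ and dual variables $(\tau,\eta)$. Rotate them so that $\tau_0,\tau_0'\ne0$.

2. Suppose $\tau_0>0$. Factoring the symbol gives $(hD_t-\mu(x,hD_y))g=O_{L^2}(hL)$, where $\mu=(c(x)-\eta^2)^{1/2}$. Conjugate by the unitary propagator of this equation and use its WKB form, as in \cite[Chapter 10]{Zwo12}. Modulo $O(h^\infty)$ we get
\[
g(x)=h^{-1/2}\int_Ie^{i\varphi(x,\eta)/h}a(x,\eta;h)\phi(t,\eta)\,d\eta,\qquad\|\phi\|\le C,\quad\|\partial_t\phi\|\le CL.
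\]
Here $I$ is a compact interval in $\{\eta^2<c(0)\}$, the amplitude $a$ is smooth uniformly in $h$ with small support in $x$, and
\[
\partial_t\varphi=\mu(x,\partial_y\varphi),\qquad\varphi(0,y,\eta)=y\eta.
\]
If $\tau_0<0$, then $\bar g$ has this form. The same $I$ and $\varphi$ serve for $g'$ or $\bar g'$.

The Fourier transform of $\phi$ in $t$ satisfies $\int\|\hat\phi(\omega,\cdot)\|\,d\omega\le CL^{1/2}$. In $h\,dg$, the terms where the derivative falls on $a$ or $\phi$ are $O_{L^2}(hL)$. The remaining term is $O((L/h)^{1/2})$ in $L^\infty$, so only the product of the two remaining terms matters. Expand both functions $\phi$ as Fourier integrals in $t$, and note that $d_x\varphi(x,\eta)\wedge d_x\varphi(x,\eta')$ is divisible by $\eta-\eta'$. It then suffices to show that operators of the form
\[
TF(x)=h^{-1}\iint_{I^2}e^{i(\varphi(x,\eta)\pm\varphi(x,\eta'))/h}(\eta-\eta')\,\tilde a(x,\eta,\eta';h)F(\eta,\eta')\,d\eta\,d\eta'
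\]
are uniformly bounded on $L^2$.

3. Let $G(\eta,\eta')=(\eta\pm\eta',\eta^2\pm\eta'^2)$. The kernel of $T^*T$ at $(\zeta,\zeta';\eta,\eta')$ is an integral in $x$ with phase $\Sigma(x)=\int\varphi(x,s)\,d\mathfrak m(s)$, where
\[
\mathfrak m=\delta_\eta\pm\delta_{\eta'}-\delta_\zeta\mp\delta_{\zeta'}.
\]
This measure has two positive and two negative unit atoms. Its first two moments are $(m_1,m_2)=G(\eta,\eta')-G(\zeta,\zeta')$. For real $k\in C^2(I)$ there is $s_*\in I$ with
\[
\int k\,d\mathfrak m=\tfrac12k''(s_*)m_2+O(\|k\|_{C^2}|m_1|).
\]
Indeed, if $m_1=0$ the two pairs of atoms have the same midpoint, and this is the mean value theorem. The general case follows by moving the positive atoms within $I$ by a total distance $|m_1|$.

Put $|m|=|m_1|+|m_2|$. The formula shows that all derivatives of $\Sigma$ are $O(|m|)$. Near $x=0$, the function $\partial_y\varphi(x,s)-s$ is small in $C^2(I)$, and $|\partial_s^2\partial_t\varphi|$ is bounded below because $\partial_\eta^2\mu\ne0$. So the formula also gives $|\nabla\Sigma|\ge|m|/C$. After integration by parts, the kernel of $T^*T$ is bounded by
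\[
Ch^{-2}|\eta-\eta'|\,|\zeta-\zeta'|\,\big\langle h^{-1}(G(\eta,\eta')-G(\zeta,\zeta'))\big\rangle^{-3}.
\]
Off the diagonal, $G$ is at most two-to-one and $|\det dG(\zeta,\zeta')|=2|\zeta-\zeta'|$. Schur's test completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
1. In all cases $W\in\Wc_{1/4}$. The operator $\lambda(1-\psi(h^2\Delta))(\Delta-\lambda^2)^{-1}$ is uniformly bounded from $H^{-1/2}$ to $H^{1/2}$. Thus \eqref{ext} gives $\|Q(u-v)\|\le CK^{-1/2}$, and so
\begin{equation}\label{Qv}
\|Qv\|^2\le CK^{-1}.
\end{equation}

2. We claim that
\begin{equation}\label{first}
K\le C+C\int W|h\nabla v|^2+C\mathcal E,
\end{equation}
where $\mathcal E=0$ under the multiplier condition, and $\mathcal E=J$ in case (2) with $d=2$. The first assertion follows from Lemma \ref{comm} and \eqref{Qv}.

For the second, let $w$ be $\cre v$ or $\cim v$, and let $e=(h^2\Delta-1)w$. Cover $M$ by finitely many compact subsets of isothermal charts, with metric $c(z)|dz|^2$. With $D=h\partial_z$ and $\bar D=h\partial_{\bar z}$ we have $4D\bar Dw=-c(w+e)$. Hence $D^k\bar D^{j-k}w$, for $0<k<j$, is controlled by semiclassical derivatives of $w$ and $e$ of order at most $j-2$. For the two remaining derivatives of order $j\ge2$,
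\[
|\bar D^jw|^2=|D^jw|^2=|\bar DD^{j-1}w|^2+N_j,
\]
where $N_j=h^2\det(\nabla\cre D^{j-1}w,\nabla\cim D^{j-1}w)$. By induction on $j$,
\[
\sum_{j\le m}|(h\nabla)^jw|^2\le C\Big(|w|^2+|h\nabla w|^2+\sum_{j\le m}|(h\nabla)^je|^2+\sum_{2\le j\le m}|N_j|\Big).
\]
Integrate against $W$, which lies in $L^2$. By \eqref{ext}, $\|e\|\le Ch^{1/2}K^{-1/2}$, so Bernstein's inequality gives
\[
\int W|(h\nabla)^je|^2\le C\|e\|_{L^4}^2\le C\lambda\|e\|^2\le C.
\]
Lemmas \ref{null} and \ref{apriori} give $\|N_j\|\le C(\sum_LL^{1/2}\|v_L\|)^2\le CJ$ on each compact set. Now \eqref{first} follows from Lemma \ref{comm} and \eqref{Qv}.

3. Let $\Psi_1,\Psi_2$ be the functions of Lemma \ref{sublevel} for $\cre v$ and $\cim v$. By \eqref{Qv},
\[
\int W|h\nabla v|^2\le C\delta^{-2}K^{-1}+2\|Q\Psi_1\|^2+2\|Q\Psi_2\|^2.
\]
Take $\delta=C_0/K$ with $C_0$ large. We may assume that $K$ exceeds any fixed constant, so that $\delta\le1$. Absorbing terms in \eqref{first}, we obtain
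\begin{equation}\label{key}
K\le C\big(\|Q\Psi_1\|^2+\|Q\Psi_2\|^2+\mathcal E\big).
\end{equation}

4. In case (1), interpolation and Lemma \ref{sublevel} give
\[
\|Q\Psi_i\|^2\le C\|\Psi_i\|^{2-4\gamma}\|\Psi_i\|_{H^1}^{4\gamma}\le C\lambda^{4\gamma}\delta^{1-4\gamma}.
\]
By \eqref{key}, $K^{2-4\gamma}\le C\lambda^{4\gamma}$, that is, $K\le C\lambda^{1/\beta}$.

In case (2), H\"older's inequality and Lemmas \ref{sublevel} and \ref{apriori} give
\[
\|Q\Psi_i\|^2\le C\delta^{1/p'}\|v\|_{L^q}^2\le CK^{1-1/p'}J^2.
\]
By \eqref{key}, either $K^{1/p'}\le CJ^2$ or $K\le CJ$, and the latter implies the former. From \eqref{J},
\[
\lambda^{2\sigma}=KJ^{2(1-\nu)}\ge cK^{1+(1-\nu)/p'}=cK^{2\sigma\beta}.
\]
Again $K\le C\lambda^{1/\beta}$. Lemma \ref{decay} finishes the proof.
\end{proof}

\subsection{Theorem \ref{t4}: damping invisible to rays}
We replace the nodal layers by a Riesz product. The idea that a weight built from sums of many points of a circle can couple strongly to waves, while keeping bounded line integrals, comes from Cairo's counterexample to the Mizohata--Takeuchi conjecture \cite{Cai25}. Here it is used to make a mirror.

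\begin{proof}[Proof of Theorem \ref{t4}]
1. Let $U'$ be a small Euclidean ball and $\eta>0$. We will find $\eta$-traps $(u,V)$ of arbitrarily high frequency, with $u,V\in C_c^\infty(U')$, such that $\Phi(\sup V)|\supp V|\le\eta$ and all line integrals of $V$ are at most $\eta$. This suffices. Indeed, a unit segment of the torus meets a small ball in boundedly many chords, so we can sum traps with $\eta_n=c\epsilon2^{-n}$ as in the proof of Theorem \ref{t1}(1).

We choose in turn a large integer $N$, a small radius $r$, directions $\omega_j$ and a large frequency $\lambda$. Constants $C$ depend only on $U'$, while $O(\cdot)$ may depend on everything except $\lambda$. Write $x=(x_1,y)$, with origin at the centre of $U'$. Let $a=r^{-(d-1)/2}\chi(x_1)\zeta(y/r)$, where $\chi,\zeta$ are fixed real bump functions, so that $\|a\|=1$ and $\|\partial_1a\|\le C$. Let $\tilde a\in C_c^\infty(U'\cap\{|y|<2r\};[0,1])$ equal $1$ on $\supp a$.

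Let $\omega_j=(\cos\vartheta_j,\sin\vartheta_j,0,\dots,0)$ for $1\le j\le N$. For $m\in\{-1,0,1\}^N$ put $\xi_m=\sum m_j\omega_j$ and $|m|=\sum|m_j|$. Almost every choice of the $\vartheta_j$ has these properties:
\begin{enumerate}
\item[(a)] the $\omega_j$ are linearly independent over $\mathbb Q$;
\item[(b)] $|\xi_m|\ne1$ whenever $|m|\ne1$;
\item[(c)] $\xi_m$ and $\xi_{m'}$ are linearly independent whenever $m,m'\ne0$ and $m'\ne\pm m$.
\end{enumerate}
Indeed, each of the countably many failures forces a nonzero trigonometric polynomial in the $\vartheta_j$ to vanish. For (c) it is $\sum_{j<l}(m_jm_l'-m_lm_j')\sin(\vartheta_l-\vartheta_j)$. We fix such a choice with $4\sum_j|\omega_j-e_1|\,\|\nabla a\|\le1$.

2. With $\theta_j=\lambda\omega_j\cdot x$, define
\[
R=\prod_{j=1}^N(1+\cos\theta_j)=\sum_m2^{-|m|}e^{i\lambda\xi_m\cdot x},\qquad V=N^{-1/2}\tilde aR,
\]
and, using (b),
\[
u=a\sum_j\sin\theta_j-\frac{2\partial_1a}\lambda\sum_{|m|\ne1}\frac{2^{-|m|}e^{i\lambda\xi_m\cdot x}}{|\xi_m|^2-1}.
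\]
The terms of $R$ with $|m|=1$ sum to $\sum\cos\theta_j$. Therefore
\[
\lambda^{-1}(\Delta-\lambda^2)u=-2(\partial_1a)R+f,\qquad f=-2\sum_j\big((\omega_j-e_1)\cdot\nabla a\big)\cos\theta_j+O(\lambda^{-1}).
\]
Here $\|f\|\le1$ for large $\lambda$, and $-2(\partial_1a)R=\sqrt Vg$ with $g=-2N^{1/4}(\partial_1a)\sqrt R$.

By (a) and the Riemann--Lebesgue lemma, the $\theta_j$ become independent and uniformly distributed as $\lambda\to\infty$. Under the probability density $R$, the functions $\sin\theta_j$ are still independent, with mean $0$ and variance $\frac12$. Hence
\[
\|u\|^2\to\tfrac12N,\qquad\int V|u|^2\to\tfrac12N^{1/2},\qquad\|g\|^2\to4N^{1/2}\|\partial_1a\|^2.
\]
So $(u/\|u\|,V)$ is a $CN^{-1/2}$-trap for all large $\lambda$.

3. We have $V\le2^N$ and $|\supp V|\le Cr^{d-1}$. Consider a line with unit direction $\mathbf n$. If $|\mathbf n\cdot e_1|\le\frac12$, the integral of $V$ along it is at most $C2^Nr$. Suppose instead that $|\mathbf n\cdot e_1|\ge\frac12$. By (c) there is $\tau>0$, independent of $\mathbf n$, such that $|\xi_m\cdot\mathbf n|\ge\tau$ for all nonzero $m$ except at most one pair $\pm m$. Integration by parts along the line shows that the corresponding terms of $R$ contribute $O(\lambda^{-1})$, uniformly in the line. At most three terms remain, and they contribute at most $CN^{-1/2}$. Taking $N$ large, then $r$ small, and finally $\lambda$ large gives the traps required in Step 1.
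\end{proof}

\end{document}
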